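\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Del}{Del}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\title{Sharp Bounds for Delaunay Triangulations on Smooth Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $O(n\log n)$ bound of Attali, Boissonnat, and Lieutier for the Delaunay triangulation of $n$ evenly spread points on a generic smooth surface in $\R^3$ is sharp. More precisely, we construct $\eps$-nets with $\Omega(n\log n)$ Delaunay edges on an open set of surfaces, which contains every ellipsoid with a unique shortest axis and every generic surface of positive curvature. The same lower bound holds in $\R^4$. Furthermore, we prove that no near-linear bound holds for generic hypersurfaces in $\R^d$, $d\geq5$: on an open set of hypersurfaces there are $\eps$-nets with $\Omega(n^{1+(\lceil d/2\rceil-2)/(2d-2)})$ Delaunay faces. Finally, we give matching upper bounds in every dimension, provided that each empty ball has at most one degenerate contact and this contact is quartic. In particular, this determines the worst-case order for the above ellipsoids for all $d\geq3$.
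\end{abstract}

\section{Introduction}

Many algorithms that reconstruct a surface from point samples begin by computing the Delaunay triangulation of the samples in the ambient space, see, e.g., \cite{AB99}. The size of this triangulation is a lower bound for their running time. For $n$ points in $\R^d$ it can be of order $n^{\lceil d/2\rceil}$, and thus quadratic already in $\R^3$.

However, experiments with surface data show essentially linear growth \cite{CA02}. The usual explanation keeps the surface fixed and assumes that the points are evenly spread over it. For polyhedra this model is well understood. For generic smooth surfaces a logarithmic gap has remained since 2003. In this paper we close the gap, and we show that the answer changes from dimension five on.

\subsection{Delaunay triangulations of surface samples}

Attali and Boissonnat \cite{AB04} proved that evenly spread points on a fixed polyhedral surface in $\R^3$ have a Delaunay triangulation of linear size. Amenta, Attali, and Devillers \cite{AAD12} found the sharp order for polyhedra of any dimension in $\R^d$. In codimension one it is again linear, for every $d$.

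Smooth surfaces can be much worse. Erickson proved the upper bound $O(n^{3/2})$ for every fixed surface in $\R^3$ \cite{Eri05}, and he showed that points on a helix in a circular cylinder attain it \cite{Eri03}. This example depends on empty balls that touch the surface along entire circles. Attali, Boissonnat, and Lieutier \cite{ABL03} then proved the bound $O(n\log n)$ for \emph{generic} smooth surfaces.

Random samples behave differently. On a cylinder their expected Delaunay size is $\Theta(n\log n)$ \cite{DEG08}. For random samples of generic surfaces we refer to \cite{Dum22}.

\subsection{The problem of generic hypersurfaces}

The logarithm in \cite{ABL03} comes from summing a degree bound over the distance to certain ridge curves. It is not evident that a single sample can attain this degree bound at all distances simultaneously, and to our knowledge no superlinear example on a generic surface was known. This leaves two questions.
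\begin{itemize}
\item[(Q1)] \emph{Sharpness.} Can the bound $O(n\log n)$ for generic surfaces in $\R^3$ be improved to $O(n)$?
\item[(Q2)] \emph{Higher dimensions.} Does a near-linear bound hold for generic hypersurfaces in $\R^d$, as it does for polyhedral ones?
\end{itemize}

\subsection{Our contribution}

We answer both questions in the negative. Put $J=\lceil d/2\rceil$ and
\[
R_d(n)=\begin{cases} n\log n, & d=3,4,\\ n^{1+\frac{J-2}{2d-2}}, & d\geq5.\end{cases}
\]
For instance, $R_5(n)=n^{9/8}$. The terms in the following theorem are defined in Section \ref{sec:review}. Roughly speaking, a \emph{ridge ball} is an empty ball that osculates the hypersurface at a single point in the least degenerate way. A hypersurface is \emph{simple} if no empty ball has more than one such contact, or a more degenerate one.

\begin{theorem}\label{thm:main}
Let $d\geq3$, let $\Sigma\subset\R^d$ be a compact smooth hypersurface without boundary, fix $\kappa$, and let $\eps>0$ be sufficiently small.
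\begin{itemize}
\item[(i)] If $\Sigma$ has a ridge ball, then there is an $\eps$-net $P$ of $\Sigma$ with $|\Del(P)|\gtrsim R_d(\#P)$.
\item[(ii)] If $\Sigma$ is simple, then every $(\eps,\kappa)$-sample $P$ of $\Sigma$ satisfies $|\Del(P)|\lesssim R_d(\#P)$.
\item[(iii)] Every ellipsoid with a unique shortest axis is simple and has a ridge ball. The existence of a ridge ball is an open condition in the $C^\infty$ topology.
\end{itemize}
\end{theorem}

By (iii), every dense class of smooth hypersurfaces has members to which (i) applies. Hence the answers to (Q1) and (Q2) do not depend on how genericity is defined. Moreover, the order $n\log n$ is attained on every generic surface of positive curvature in $\R^3$, see Proposition \ref{prop:convex}.

For $d=3,4$, our sample is the image of a cubic grid under a fixed $C^{1,1}$ map near a ridge, completed arbitrarily elsewhere. The map bends the rows of the grid in opposite directions on the two sides of the ridge. Short pieces of these rows then behave like the classical quadratic example of two skew lines, which Erickson also used in \cite{Eri03}. Every dyadic distance from the ridge between $\sqrt\eps$ and a constant contributes a linear number of edges. For $d\geq5$ we use $J$ short segments in place of two, in the spirit of the cyclic polytopes.

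For $d=3$, part (ii) is the theorem of \cite{ABL03}, and we follow that paper in counting neighbors according to the distance from the ridge. The additional step in higher dimensions is to apply the upper bound theorem to anisotropic cells.

\subsection{Expected impact}

\begin{itemize}
\item \emph{Surface reconstruction.} An algorithm that builds the full Delaunay triangulation needs time and space $\Omega(n\log n)$ in the worst case, even if its input is an $\eps$-net of one fixed ellipsoid.
\item \emph{Higher-dimensional data.} For $d\geq5$, smoothness and genericity do not give the bound known for polyhedra. We do not determine the worst case for all generic hypersurfaces when $d\geq4$. They may have more degenerate contacts, which part (ii) does not cover.
\end{itemize}

\subsection{Outline}

Section \ref{sec:review} fixes the terminology. Section \ref{sec:coordinates} introduces coordinates near a ridge in which spheres become explicit polynomials. The lower bounds are proved in Section \ref{sec:lower} and the upper bounds in Section \ref{sec:upper}. Section \ref{sec:examples} verifies the assumptions for ellipsoids and other convex hypersurfaces. The construction of the coordinates and the openness statement are deferred to Appendix \ref{app}.

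\section{Review of Delaunay complexes and empty balls}\label{sec:review}

Throughout, $\Sigma\subset\R^d$ is a compact embedded $C^\infty$ hypersurface without boundary, $k=d-2$, and $\eps$ is sufficiently small. Implicit constants may depend on $\Sigma$ and $\kappa$, but not on $\eps$ or the sample.

\subsection{Samples and Delaunay complexes}

\begin{definition}
A set $P\subset\Sigma$ is an \emph{$(\eps,\kappa)$-sample} if every closed ball of radius $\eps$ centered on $\Sigma$ contains at least one and at most $\kappa$ points of $P$. It is an \emph{$\eps$-net} if it is a maximal subset of $\Sigma$ with pairwise distances at least $\eps$.
\end{definition}

Every $\eps$-net is an $(\eps,3^d)$-sample, and every $(\eps,\kappa)$-sample has $n\sim\eps^{1-d}$ points. Therefore
\begin{equation}\label{eq:rate}
R_d(n)\sim\eps^{1-d}\log(1/\eps)\quad(d=3,4),\qquad R_d(n)\sim\eps^{-k-J/2}\quad(d\geq5).
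\end{equation}

Let $\cA$ be the space of affine functions on $\R^d$, and set
\[
\cV=\{\alpha|z|^2+G:\alpha\in\R,\ G\in\cA\},\qquad \cP=\{|z|^2+G:G\in\cA\}.
\]
We fix a norm on $\cV$ and identify the ball $B(c,r)$ with the function $|z-c|^2-r^2\in\cP$. A function $\Pi\in\cP$ is a \emph{witness} for a finite set $P$ if $\min_P\Pi=0$. The sets $P\cap\{\Pi=0\}$, where $\Pi$ is a witness, are the vertex sets of the \emph{faces} of the Delaunay complex $\Del(P)$. We write $|\Del(P)|$ for the number of faces.

For points in general position, $\Del(P)$ is the Delaunay triangulation. Otherwise, every Delaunay triangulation refines it. The faces counted in our lower bounds are simplices, so they also survive sufficiently small perturbations of $P$. Lifting to a paraboloid and applying the upper bound theorem \cite{McM70} gives
\begin{equation}\label{eq:ubt}
|\Del(N)|\lesssim(\#N)^J\quad\text{for every finite }N\subset\R^d.
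\end{equation}

\begin{lemma}\label{lem:depth}
Let $P$ be an $(\eps,\kappa)$-sample, and let $\Pi\in\cV$ satisfy $\|\Pi\|\lesssim1$ and $\Pi\geq0$ on $P$. Then $\Pi\geq-C\eps^2$ on $\Sigma$, and the gradient of $\Pi|_\Sigma$ is $O(\eps)$ at each of its zeros.
\end{lemma}

\begin{proof}
The second derivatives of $\Pi|_\Sigma$ are bounded. At a minimizer $z$ its gradient vanishes, so evaluation at a sample point within distance $\eps$ gives $0\leq\Pi(z)+C\eps^2$. Moving from a zero $p$ by a distance $\eps$ against the gradient now gives $-C\eps^2\leq-\eps|\nabla(\Pi|_\Sigma)(p)|+C'\eps^2$.
\end{proof}

\subsection{Assumptions on the hypersurface}

A nonzero $\Pi\in\cV$ with $\alpha\geq0$ and $\Pi\geq0$ on $\Sigma$ is an \emph{empty generalized ball}. This includes half-spaces. Its zeros on $\Sigma$ are its \emph{contacts}. A contact $o$ is \emph{ordinary} if the Hessian of $\Pi|_\Sigma$ at $o$ is positive definite. It is \emph{quartic} if this Hessian has a one-dimensional kernel and $\Pi(z)\geq c|z-o|^4$ for some $c>0$ and all $z\in\Sigma$ near $o$. These are the types $A_1$ and $A_3$ of singularity theory.

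\begin{assumptions}
We consider the following two conditions separately.
\begin{itemize}
\item[(H1)] $\Sigma$ has a \emph{ridge ball}, that is, an empty ball $\Pi_0\in\cP$ with exactly one contact, which is quartic.
\item[(H2)] $\Sigma$ is \emph{simple}, that is, every empty generalized ball has only ordinary contacts, apart from at most one quartic contact.
\end{itemize}
\end{assumptions}

Ordinary and quartic contacts are isolated. Under (H2), every contact set is therefore finite.

\section{Ridge adapted coordinates}\label{sec:coordinates}

In this section, $\Pi_0\in\cP$ is an empty ball with a quartic contact at $o$. Such a contact always belongs to a $k$-parameter family of osculating balls. The next proposition, proved in Appendix \ref{app}, provides a chart in which their points of osculation form the \emph{ridge} $\{x=0\}$.

\begin{proposition}\label{prop:chart}
There are a smooth chart $\varphi(x,y)$ of $\Sigma$, defined near $0\in\R\times\R^k$, with $\varphi(0)=o$ and $|\partial_x\varphi(0)|=1$, and a smooth family $\Pi_s\in\cP$, defined for $s$ near $0\in\R^k$ and extending $\Pi_0$, such that
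\begin{equation}\label{eq:normal}
F(s,x,v):=\Pi_s(\varphi(x,s+v))=x^4B(s,x)+x^3\langle\Gamma(s,x),v\rangle+\langle A(s,x,v)v,v\rangle.
\end{equation}
Here $A,B,\Gamma$ are smooth, $A$ is symmetric, $A(0)=I$, and $B_0:=B(0)>0$.
\end{proposition}

We fix $U=\varphi(\{|x|<r_0,\ |y|<r_0\})$, where $r_0$ is any sufficiently small number. Since $2|x|^3|v|\leq|x|(x^4+|v|^2)$, we have
\begin{equation}\label{eq:growth}
F(s,x,v)\sim x^4+|v|^2\quad\text{for }|s|,|x|\leq r_0,\ |v|\leq2r_0.
\end{equation}
With $o_s=\varphi(0,s)$, define the affine functions
\[
L_s(z)=\langle z-o_s,\partial_x\varphi(0,s)\rangle,\qquad Q_s(z)=|z-o_s|^2-\Pi_s(z),\qquad Y_s(z)=-\tfrac12\nabla_s\Pi_s(z),
\]
the last of which has $k$ components.

We rescale parabolically. For $\theta>0$ and a function $f$ on $\R^d$, put
\[
\varphi_{s,\theta}(X,V)=\varphi(\theta X,s+\theta^2V),\qquad [f]_{s,\theta}=\theta^{-4}f\circ\varphi_{s,\theta},\qquad D_K=\{|X|\leq K,\ |V|\leq K\}.
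\]
For $\lambda=(\lambda_0,\lambda_1,\lambda_2,w)\in\R^3\times\R^k=\R^{d+1}$, put
\begin{align*}
G_{s,\theta,\lambda}&=\theta^4\lambda_0+\theta^3\lambda_1L_s+\theta^2\lambda_2Q_s+\theta^2\langle w,Y_s\rangle\in\cA,\\
\ell_\lambda(X,V)&=\lambda_0+\lambda_1X+\lambda_2X^2+\langle w,V\rangle,\qquad M(X,V)=B_0X^4+|V|^2.
\end{align*}

\begin{lemma}\label{lem:scale}
\begin{itemize}
\item[(a)] For every fixed $K$ and all sufficiently small $|s|$ and $\theta$,
\[
\|[\Pi_s]_{s,\theta}-M\|_{C^2(D_K)}\lesssim|s|+\theta,\qquad \|[G_{s,\theta,\lambda}]_{s,\theta}-\ell_\lambda\|_{C^2(D_K)}\lesssim(|s|+\theta)|\lambda|.
\]
\item[(b)] For every $\Lambda$ there is a $K$ such that, for $|\lambda|\leq\Lambda$ and all sufficiently small $|s|$ and $\theta$, the function $\Pi_s+G_{s,\theta,\lambda}$ is positive on $U\setminus\varphi_{s,\theta}(D_K)$. If $\Pi_0$ is a ridge ball, it is also positive on $\Sigma\setminus U$.
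\end{itemize}
\end{lemma}

\begin{proof}
(a) The first estimate follows by substituting in \eqref{eq:normal}. In $C^2(D_K)$ we have $\varphi_{s,\theta}-o_s=\theta X\partial_x\varphi(0,s)+O(\theta^2)$. Hence $\theta^{-1}L_s\circ\varphi_{s,\theta}$ and $\theta^{-2}Q_s\circ\varphi_{s,\theta}$ differ from $X$ and $X^2$ by $O(|s|+\theta)$. Differentiating $\Pi_s(\varphi(x,y))=F(s,x,y-s)$ with respect to $s$ gives
\begin{equation}\label{eq:Y}
Y_s(\varphi(x,s+v))=\tfrac12(\nabla_vF-\nabla_sF)(s,x,v).
\end{equation}
This equals $Av$ plus smooth multiples of $x^3$ and of the products $v_iv_j$. Thus $\theta^{-2}Y_s\circ\varphi_{s,\theta}=V+O(|s|+\theta)$ in $C^2(D_K)$.

(b) At a point $\varphi(x,s+v)\in U$ we have $|L_s|\lesssim|x|+|v|$ and $|Q_s|\lesssim x^2+|v|^2$, and \eqref{eq:Y} gives $|Y_s|\lesssim x^2+|v|$. By \eqref{eq:growth},
\[
[\Pi_s+G_{s,\theta,\lambda}]_{s,\theta}\geq c(X^4+|V|^2)-C\Lambda(1+X^2+|V|+\theta^2|V|^2).
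\]
For small $\theta$ this is positive outside a fixed $D_K$. If $\Pi_0$ is a ridge ball, it has a positive minimum on $\Sigma\setminus U$, and the last assertion follows by continuity.
\end{proof}

By (a), the linear map $\lambda\mapsto G_{s,\theta,\lambda}$ is injective for small $|s|$ and $\theta$. It is therefore an isomorphism onto $\cA$, and its norm is $O(\theta^2)$. In particular, $1$, $L_0$, $Q_0$ and the components of $Y_0$ form a basis of $\cA$. Consequently,
\begin{equation}\label{eq:Psi}
\Psi(s,\tau,b,a)=\Pi_s-\tau Q_s+bL_s+a
\end{equation}
is a bi-Lipschitz map from a neighborhood of $0\in\R^{d+1}$ onto a neighborhood of $\Pi_0$ in $\cP$. Note that
\[
\Psi(s,\tau,b,a)=\Pi_s+G_{s,\theta,\lambda}\quad\text{for }\lambda=(a/\theta^4,\ b/\theta^3,\ -\tau/\theta^2,\ 0).
\]
We will often use the double well $M-X^2$. Its minimum is $-\mu$, where $\mu=1/(4B_0)$, and it is attained exactly at $(\pm X_*,0)$, where $X_*=(2B_0)^{-1/2}$.

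\section{Lower bounds}\label{sec:lower}

In this section, $\Pi_0$ is a ridge ball, $\delta=1.1\eps$, and $e_1,\dots,e_k$ is the standard basis of $\R^k$. By \eqref{eq:rate}, Theorems \ref{thm:log} and \ref{thm:power} below imply Theorem \ref{thm:main}(i).

\subsection{Dimensions three and four}

Let $d\in\{3,4\}$. Choose a linear map $T:\R^{d-1}\to\R\times\R^k$ which sends the first basis vector to $(1,0)$ and for which $D\varphi(0)T$ is an isometry. Set
\[
S(x,y)=(x,\ y+x|x|e_1),\qquad\Phi=\varphi\circ S\circ T.
\]
Since $S$ is $C^1$ and $DS(0)=I$, there is an $r_1>0$ such that $\Phi$ multiplies distances in $B(0,2r_1)$ by factors between $0.99$ and $1.01$. In particular, $P_0=\Phi(\delta\Z^{d-1}\cap B(0,2r_1))$ is $\eps$-separated.

\begin{definition}
A \emph{bent net} is any $\eps$-net $P$ of $\Sigma$ that contains $P_0$.
\end{definition}

\begin{theorem}\label{thm:log}
Every bent net has $\gtrsim\eps^{1-d}\log(1/\eps)$ Delaunay edges.
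\end{theorem}

Every point of the neighborhood $W=\Phi(B(0,r_1))$ of $o$ lies within distance $1.01\cdot\frac{\sqrt3}{2}\delta<\eps$ of $P_0$. Thus $P\cap W\subset P_0$. Each $p=\varphi(x_p,y_p)\in P\cap W$ therefore lies on a \emph{row} $x\mapsto\varphi(x,y_0+x|x|e_1)$ whose points with parameters $x_p\pm\delta$ also belong to $P$. The tangent vector of this row at $p$ is
\[
\mathbf r_p=(\partial_x\varphi+2|x_p|\,\partial_{y_1}\varphi)(x_p,y_p).
\]

We first find a $(d-1)$-parameter family of witnesses that touch $P$ on both sides of the ridge. We then show that one edge can account for only a small set of parameters.

\begin{lemma}\label{lem:two}
For every $\rho\in(0,X_*/2)$ there are $s_0,\tau_0>0$ and $C_1\geq1$ with the following property. Let $|s|\leq s_0$, $C_1\eps\leq\tau\leq\tau_0$, and $t=\sqrt\tau$. Let $Z_\pm$ be the image under $\varphi_{s,t}$ of the ball of radius $\rho$ around $(\pm X_*,0)$. Then there is a witness $\Psi(s,\tau,b,a)$ with $|b|\leq t^3$ and $|a|\lesssim t^4$ which vanishes at a point of $P\cap Z_+$ and at a point of $P\cap Z_-$.
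\end{lemma}

\begin{proof}
Put $M_\beta=M-X^2+\beta X$ and $H_\beta=t^{-4}\Psi(s,t^2,\beta t^3,0)$. Take $K>2X_*$ as in Lemma \ref{lem:scale}(b) for $\Lambda=2$. Choose $\gamma\in(0,\mu)$ such that $M_0\geq-\mu+\gamma$ outside the two $\rho$-balls. Let $\beta_0\in(0,1]$ satisfy $\beta_0K\leq\gamma/4$, and put $\sigma=\beta_0X_*/10\leq\gamma/80$. For small $s_0,\tau_0$ and all $|\beta|\leq\beta_0$, Lemma \ref{lem:scale} gives
\[
|H_\beta\circ\varphi_{s,t}-M_\beta|\leq\sigma\ \text{ on }D_K,\qquad H_\beta>0\ \text{ on }\Sigma\setminus\varphi_{s,t}(D_K).
\]
In the coordinates $(X,V)$, there are points of $P$ within distance $O(\eps/t^2)=O(1/C_1)$ of each of $(\pm X_*,0)$. For large $C_1$, it follows that
\[
\min_PH_\beta\leq-\mu-|\beta|X_*+2\sigma.
\]
At a point of $\Sigma\setminus(Z_+\cup Z_-)$, either $H_\beta>0$ or $H_\beta\geq-\mu+\frac34\gamma-\sigma$. Hence all minimizers of $H_\beta$ on $P$ lie in $Z_+\cup Z_-$.

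On $Z_+$ we have $H_{\beta_0}\geq-\mu-\sigma$, whereas $\min_PH_{\beta_0}\leq-\mu-8\sigma$. So for $\beta=\beta_0$ the minimizers lie in $Z_-$. Likewise, for $\beta=-\beta_0$ they lie in $Z_+$. The set of $\beta$ with a minimizer in $Z_+$ and the corresponding set for $Z_-$ are thus nonempty. They are closed and cover $[-\beta_0,\beta_0]$, so they have a common element $\beta$. Take $b=\beta t^3$ and $a=-t^4\min_PH_\beta$.
\end{proof}

We decrease $s_0$ and $\tau_0$ so that $Z_\pm\subset W$.

\begin{lemma}\label{lem:flat}
Let $\Pi$ be a witness from Lemma \ref{lem:two}, and let $p\in P\cap Z_\pm$ be a zero of $\Pi$. Then $|D\Pi(p)\mathbf r_p|\lesssim\eps t^2$.
\end{lemma}

\begin{proof}
In the coordinates $(X,V)$, the row through $p$ is $X\mapsto(X,V_0+X|X|e_1)$ with bounded $V_0$. Let $g(X)$ be the restriction of $[\Pi]_{s,t}$ to this curve, and let $X_p=x_p/t$. By Lemma \ref{lem:scale}(a), $g''$ is bounded on $[X_p-\delta/t,X_p+\delta/t]$. Since $g(X_p)=0$ and $g(X_p\pm\delta/t)\geq0$, we obtain $|g'(X_p)|\lesssim\delta/t$. Finally, $g'(X_p)=t^{-3}D\Pi(p)\mathbf r_p$.
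\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
For a function $h(X,V)$ and two points $u_\pm=(X_\pm,V_\pm)$, consider the $d+1$ numbers
\begin{equation}\label{eq:data}
h(u_\pm),\qquad(\partial_Xh+2|X_\pm|\,\partial_{V_1}h)(u_\pm),\qquad\partial_{V_2}h(u_+),
\end{equation}
where the last one is omitted if $d=3$. For $h=\ell_\lambda$ and $u_\pm=(\pm X_*,0)$ they equal
\[
\lambda_0\pm\lambda_1X_*+\lambda_2X_*^2,\qquad\lambda_1\pm2\lambda_2X_*+2X_*w_1,\qquad w_2.
\]
They vanish simultaneously only for $\lambda=0$. Here we use that the rows bend in opposite directions on the two sides of the ridge. By Lemma \ref{lem:scale}(a), we can choose $\rho$, and then $s_0$ and $\tau_0$, so small that the following holds. Whenever $u_\pm$ lies within $\rho$ of $(\pm X_*,0)$, the linear map that sends $\lambda$ to the numbers \eqref{eq:data} for $h=[G_{s,t,\lambda}]_{s,t}$ has a uniformly bounded inverse.

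Let $\Omega=\{(s,\tau):|s|\leq s_0,\ C_1\eps\leq\tau\leq\tau_0\}\subset\R^{d-1}$. For every $(s,\tau)\in\Omega$, fix one witness from Lemma \ref{lem:two}. By \eqref{eq:Psi}, the parameter $(s,\tau)$ is a Lipschitz function of this witness. Three distinct points on a sphere are affinely independent, so the elements of $\cP$ vanishing at them form an affine space of dimension $d-2$. Hence, outside a null set of parameters, the chosen witness has exactly two zeros $p\in Z_+$ and $q\in Z_-$ in $P$. Then $\{p,q\}$ is a Delaunay edge. Let $E(p,q)\subset\Omega$ be the set of parameters that produce this edge.

Fix $(s,\tau)\in E(p,q)$, with witness $\Pi$ and $t=\sqrt\tau$. Let $(s',\tau')\in E(p,q)$ have the witness $\Pi'$. Both $x_p/\sqrt\tau$ and $x_p/\sqrt{\tau'}$ lie in $[X_*/2,3X_*/2]$, so $\tau'\sim\tau$. Write $\Pi'-\Pi=G_{s,t,\lambda}$, let $h=[\Pi'-\Pi]_{s,t}$, and let $u_\pm$ be the coordinates of $p$ and $q$. The first two numbers in \eqref{eq:data} vanish. The next two are $O(\eps/t)$, by Lemma \ref{lem:flat} applied to $\Pi$ and $\Pi'$. The last one is $O(\eps/t^2)$, by Lemma \ref{lem:depth}.

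As $(s',\tau')$ varies, $\lambda$ therefore stays in a parallelepiped of dimension $d-1$ and volume $\lesssim(\eps/t)^2(\eps/t^2)^{d-3}$. The map $\lambda\mapsto G_{s,t,\lambda}$ has norm $O(t^2)$, and $(s',\tau')$ is a Lipschitz function of $\Pi'$. Hence the outer Lebesgue measure of $E(p,q)$ is
\[
\lesssim t^{2(d-1)}(\eps/t)^2(\eps/t^2)^{d-3}=\eps^{d-1}\tau.
\]
With respect to the measure $ds\,d\tau/\tau$, every set $E(p,q)$ thus has outer measure $O(\eps^{d-1})$. These sets cover almost all of $\Omega$, which has measure $\gtrsim\log(1/\eps)$. This proves the theorem.
\end{proof}

\subsection{Higher dimensions}

For $d\geq5$, the points at distance about $\sqrt\eps$ from the ridge already produce polynomially more than $n$ faces.

\begin{theorem}\label{thm:power}
For every $d\geq3$, there is an $\eps$-net of $\Sigma$ with $\gtrsim\eps^{-k-J/2}$ Delaunay simplices of dimension $J-1$.
\end{theorem}

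\begin{proof}
\emph{Step 1: A model configuration.} Put $X_1=1$, $X_2=-1$, and $X_i=i$ for $3\leq i\leq J$. Let $a_*=B_0J^4+1$ and $m_i=(a_*-B_0X_i^4)^{1/2}$. Define
\begin{align*}
V^1&=-V^2=m_1e_1, & W^1&=W^2=-\frac{2B_0}{m_1}e_1,\\
V^i&=m_ie_{2i-4}, & W^i&=e_{2i-3}-\frac{2B_0X_i^3}{m_i}e_{2i-4}\qquad(3\leq i\leq J).
\end{align*}
This is possible because $2J-3\leq k$. Consider the lines $\sigma_i(X)=(X,\ V^i+(X-X_i)W^i)$, and let $\lambda^*=(-a_*,0,0,0)$. The function $(M+\ell_{\lambda^*})\circ\sigma_i$ and its derivative vanish at $X_i$. Its second derivative there is $12B_0X_i^2+2|W^i|^2>0$.

The linear map
\begin{equation}\label{eq:onto}
\lambda\mapsto\big((\ell_\lambda\circ\sigma_i)(X_i),\ (\ell_\lambda\circ\sigma_i)'(X_i)\big)_{i=1}^J\in\R^{2J}
\end{equation}
is surjective. Indeed, its components for $i=1,2$ are
\[
\lambda_0+\lambda_2\pm(\lambda_1+m_1w_1),\qquad\lambda_1\pm2\lambda_2-2B_0w_1/m_1.
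\]
Since $m_1+2B_0/m_1>0$, they define an invertible map of $(\lambda_0,\lambda_1,\lambda_2,w_1)$. For each $i\geq3$, the two components can then be prescribed by choosing $w_{2i-4}$ and $w_{2i-3}$, which occur in no other component.

\emph{Step 2: Transfer to $\Sigma$.} Let $I_i=[X_i-\rho,X_i+\rho]$ with $\rho<1/2$, and choose any points $\Xi_i\in I_i$. Put $g_i=[\Pi_s+G_{s,\theta,\lambda}]_{s,\theta}\circ\sigma_i$. The equations
\begin{equation}\label{eq:tangent}
g_i(\Xi_i)=g_i'(\Xi_i)=0,\qquad1\leq i\leq J,
\end{equation}
are affine in $\lambda$. By Lemma \ref{lem:scale}(a), their coefficients differ by $O(\rho+|s|+\theta)$ from those of a system with linear part \eqref{eq:onto} and solution $\lambda^*$. Hence we can fix $\rho$ and $s_0$ such that, for $|s|\leq s_0$ and small $\theta$, the system has full rank and a solution with
\[
|\lambda-\lambda^*|\leq C(\rho+|s|+\theta)\leq1,\qquad g_i''>0\ \text{ on }I_i.
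\]
Then $g_i>0$ on $I_i\setminus\{\Xi_i\}$. Take $K$ as in Lemma \ref{lem:scale}(b) for $\Lambda=a_*+1$, and so large that $\sigma_i(I_i)\subset D_K$ for all $i$. The function $\Pi_s+G_{s,\theta,\lambda}$ is positive on $\Sigma$ outside the \emph{tube} $\varphi_{s,\theta}(D_K)$.

\emph{Step 3: The net.} Put $\theta=\sqrt{c_0\eps}$, where the constant $c_0$ is so small that changing $y$ by at most $2K\theta^2$ moves $\varphi(x,y)$ by at most $\eps/100$. We may assume that, for $|s|\leq s_0$, the map $x\mapsto\varphi(x,s)$ multiplies distances in $[-2K\theta,2K\theta]$ by factors between $0.99$ and $1.01$. For every $X\in(\delta/\theta)\Z$ with $|X|\leq2K$, take the point
\[
\varphi_{s,\theta}(\sigma_i(X))\ \text{ if }X\in I_i\text{ for some }i,\qquad\varphi_{s,\theta}(X,2Ke_1)\ \text{ otherwise}.
\]
Call the resulting set $P_s$. Its points have pairwise distances at least $0.99\delta-0.02\eps>\eps$. Every point of the tube lies within $1.01\delta/2+0.02\eps<\eps$ of $P_s$.

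Let $s$ run through the points of $C_2\eps\Z^k$ with $|s|\leq s_0$. For a large constant $C_2$, different sets $P_s$ are at distance at least $2\eps$. Extend their union to an $\eps$-net $P$. By the covering property just noted, the only points of $P$ in the tube of $s$ are the points of $P_s$ on the $J$ arcs $\varphi_{s,\theta}(\sigma_i(I_i))$.

Choose one sample point on each of these arcs. By Step 2, there is a witness whose zeros in $P$ are exactly the chosen points. They are affinely independent, since \eqref{eq:tangent} has full rank. Each arc carries $\gtrsim\theta/\delta\sim\eps^{-1/2}$ points, and there are $\sim\eps^{-k}$ values of $s$. This gives $\gtrsim\eps^{-k-J/2}$ different simplices.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We now show that the two constructions are optimal on simple hypersurfaces. The argument is local in the space of balls.

\begin{proposition}\label{prop:local}
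Let $\Pi_0\in\cP$ be an empty ball whose contacts are ordinary, apart from at most one quartic contact. Then $\Pi_0$ has a neighborhood $\cU\subset\cP$ such that, for every $(\eps,\kappa)$-sample with $n$ points, $O(R_d(n))$ Delaunay faces have a witness in $\cU$.
\end{proposition}

\begin{proof}
Choose small disjoint neighborhoods $U_1,\dots,U_r$ of the ordinary contacts. If there is a quartic contact, choose also a small neighborhood $U$ of it as in Section \ref{sec:coordinates}, disjoint from these. For small $\cU$, all zeros on $\Sigma$ of a function $\Pi\in\cU$ lie in these neighborhoods, and $\Pi$ is uniformly convex in a chart on each $U_i$. In particular,
\begin{equation}\label{eq:convex}
\text{two points of $U_i$ at which $\nabla(\Pi|_\Sigma)=O(\eps)$ have distance $O(\eps)$.}
\end{equation}
Call $p,q\in P$ \emph{neighbors} if some witness in $\cU$ vanishes at both. We allow $p=q$.

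\emph{Step 1: Every $p\in P$ has $O(1)$ neighbors in each $U_i$.} For $p\in U_i$ this follows from Lemma \ref{lem:depth} and \eqref{eq:convex}. Let $p$ lie in one of the other neighborhoods. Suppose that witnesses $\Pi,\Pi'\in\cU$ vanish at $p$ and at sample points $q,q'\in U_i$, respectively. The affine function $G=\Pi'-\Pi$ vanishes at $p$. By Lemma \ref{lem:depth},
\[
\nabla G=\zeta\nu+O(\eps),
\]
where $\nu$ is a unit normal at $p$ and $\zeta\in\R$. Two different contacts of $\Pi_0$ lie on a sphere that is tangent to $\Sigma$ at both. If the neighborhoods are small, $\langle\nu,z-p\rangle$ therefore has constant sign and is bounded away from zero for $z\in U_i$. Now $G(q)\geq0\geq G(q')$ implies $|\zeta|\lesssim\eps$. Thus $\nabla(\Pi|_\Sigma)=O(\eps)$ at both $q$ and $q'$, and $|q-q'|\lesssim\eps$ by \eqref{eq:convex}.

It follows that only $O(n)$ of the faces under consideration have no vertex in $U$. It remains to count the others.

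\emph{Step 2: Cells.} Divide $U$ into the zone $\{|x|<2t\}$ for $t=\sqrt\eps$ and the zones $\{t\leq|x|<2t\}$ for $t=2^j\sqrt\eps\leq r_0$, $j\geq1$. Cut the zone of scale $t$ into $O(t^2\eps^{1-d})$ \emph{cells}, with side length at most $\eps/t$ in $x$ and at most $\eps$ in each $y_i$. Call two points of $U$ \emph{$t$-close} if their $x$-coordinates differ by $O(\eps/t)$ and their $y$-coordinates by $O(\eps)$. Only $O(1/t)$ sample points are $t$-close to a given point.

For a cell $R$ of scale $t$, let $N(R)$ be the set of all neighbors of points of $P\cap R$. We claim that
\begin{equation}\label{eq:cell}
\#N(R)\lesssim1/t.
\end{equation}
A face with a witness in $\cU$ and a vertex in $R$ is also a face of $\Del(N(R))$. By \eqref{eq:ubt} and \eqref{eq:rate}, the claim thus bounds the number of remaining faces by a constant times
\[
\sum_tt^2\eps^{1-d}\,t^{-J}\lesssim R_d(n).
\]
By Step 1, it suffices to prove \eqref{eq:cell} for the neighbors that lie in $U$.

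\emph{Step 3: The zeros of one witness.} Let $\Pi=\Psi(s,\tau,b,a)\in\cU$ be a witness vanishing at $p\in P\cap R$. Put
\[
\theta=\max\{|\tau|^{1/2},|b|^{1/3},\sqrt\eps\},\qquad\omega=\eps/\theta^2\leq1,\qquad g=[\Pi]_{s,\theta}.
\]
By shrinking $\cU$ and $\eps$, we can make $|s|$ and $\theta$ as small as needed. Lemma \ref{lem:depth} gives $g\geq-C\omega^2$ and $a=\Pi(o_s)\geq-C\theta^4$. Applying Lemma \ref{lem:scale}(b) with $a$ replaced by $-C\theta^4$, we see that all zeros of $\Pi$ in $U$ lie in $\varphi_{s,\theta}(D_K)$ for a fixed $K$. In particular, $t\lesssim\theta$. Moreover, $g$ has bounded second derivatives on $D_{K+1}$. As in Lemma \ref{lem:depth}, this implies
\begin{equation}\label{eq:gradient}
|\nabla g|\lesssim\omega\quad\text{at every zero of }g\text{ in }D_K.
\end{equation}

Let $C_3>1$ be a large constant, fixed below. If $\theta\leq C_3\sqrt\eps$, then $t\sim\theta\sim\sqrt\eps$, and all zeros of $\Pi$ in $U$ are $t$-close to $p$.

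Suppose that $\theta>C_3\sqrt\eps$. Then $\hat\tau=\tau/\theta^2$ and $\hat b=b/\theta^3$ satisfy $\max\{|\hat\tau|,|\hat b|\}=1$. The global minima of $B_0X^4-\hat\tau X^2+\hat bX$ are nondegenerate. Indeed, at a degenerate minimum the first three derivatives vanish, which forces $X=\hat\tau=\hat b=0$. If there are two global minimizers $X',X''$, the polynomial equals $B_0(X-X')^2(X-X'')^2$ plus a constant. It has no cubic term, so this happens only for $(\hat\tau,\hat b)=(1,0)$. We take $K$ so large that the balls of radius $X_*$ around all minimizers of all these models lie in $D_K$.

The set of pairs $(\hat\tau,\hat b)$ is compact. Hence, for every $\rho\in(0,X_*/4)$, there are $\sigma,c>0$ with the following property. If $g$ differs from $M-\hat\tau X^2+\hat bX$ by a constant and a function of $C^2(D_K)$ norm at most $\sigma$, then one of two cases holds for the set $\{u\in D_K:g(u)\leq\min_{D_K}g+\sigma\}$:
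\begin{itemize}
\item[(I)] It lies in one ball on which $D^2g\geq cI$.
\item[(II)] It lies in the two balls of radius $\rho$ around $(\pm X_*,0)$, and $D^2g\geq cI$ on the concentric balls of radius $X_*/4$.
\end{itemize}
We fix $\rho$ small enough for Step 4. Then we choose $C_3$ so large that $\omega\leq\rho$ and $C\omega^2\leq\sigma$. By Lemma \ref{lem:scale}(a), the alternative applies to our function $g$, and its zeros belong to the set in question. By \eqref{eq:gradient}, two zeros in the same ball have distance $O(\omega)$. In the original coordinates they differ by $O(\eps/\theta)$ in $x$ and $O(\eps)$ in $y$, so they are $t$-close.

Thus every neighbor $q\in U$ of $p$ is $t$-close to $p$, unless case (II) holds and $p,q$ lie in different balls. In that event we call $q$ an \emph{opposite} neighbor, and we have $\theta\sim|x_p|\sim t$.

\emph{Step 4: All opposite neighbors of points of $R$ are $t$-close to each other.} Let $(\Pi,p,q)$ and $(\Pi',p',q')$ be two such configurations, with $p,p'\in R$ and parameters $(s,\theta)$ and $(s',\theta')$. We have $|x_p-x_{p'}|\lesssim\omega\theta$ and $|y_p-y_{p'}|\lesssim\omega\theta^2$. Together with (II), this gives $\theta'/\theta=1+O(\rho)$ and $|s-s'|\lesssim\rho\theta^2$, with constants independent of $\rho$.

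We now describe all four points by their coordinates under $\varphi_{s,\theta}$. Then $|p-p'|\lesssim\omega$. For small $\rho$, the points $q$ and $q'$ lie in the same ball of radius $X_*/4$ from (II). The function $\tilde g=[\Pi']_{s,\theta}$ has bounded second derivatives, and \eqref{eq:gradient} for $\Pi'$ shows that its gradient is $O(\omega)$ at $p'$ and $q'$. Hence $h=\tilde g-g$ satisfies
\[
|h(p)|+|\nabla h(p)|\lesssim\omega,\qquad h(q)\geq0\geq h(q').
\]
Write $\Pi'-\Pi=G_{s,\theta,\lambda}$. Then $h=\ell_\lambda+O(\eta|\lambda|)$ in $C^2(D_K)$, where $\eta=|s|+\theta$. So $|\ell_\lambda(p)|+|\nabla\ell_\lambda(p)|\lesssim\omega+\eta|\lambda|$. Moreover, for $u=(X,V)$,
\[
\ell_\lambda(u)=\ell_\lambda(p)+\langle\nabla\ell_\lambda(p),u-p\rangle+\lambda_2(X-X_p)^2.
\]
At both $q$ and $q'$ we have $|X-X_p|\geq X_*$. The two sign conditions therefore give $|\lambda_2|\lesssim\omega+\eta|\lambda|$, and then $|\lambda|\lesssim\omega+\eta|\lambda|$. For small $\eta$ we conclude that $|\lambda|\lesssim\omega$.

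It follows that $\nabla g(q')=\nabla\tilde g(q')-\nabla h(q')=O(\omega)$. Also $\nabla g(q)=O(\omega)$, so uniform convexity yields $|q-q'|\lesssim\omega$. This means that $q$ and $q'$ are $t$-close, and \eqref{eq:cell} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The set $\mathcal K=\{\Pi\in\cV:\|\Pi\|=1,\ \alpha\geq0,\ \min_\Sigma\Pi=0\}$ is compact. By Lemma \ref{lem:depth}, for small $\eps$ all normalized witnesses lie in any prescribed neighborhood of $\mathcal K$. It thus suffices to bound the number of faces with a normalized witness near a given $\Pi_0\in\mathcal K$. If $\Pi_0$ has $\alpha>0$, this is Proposition \ref{prop:local}.

If $\alpha=0$, choose $z_0\notin\Sigma$ with $\Pi_0(z_0)>0$, and let $\iota$ be the inversion in the unit sphere around $z_0$. The map $\Pi\mapsto|z-z_0|^2\,\Pi\circ\iota$ is a linear automorphism of $\cV$, and the image of $\Pi$ has leading coefficient $\Pi(z_0)$. It preserves signs and contact types. Furthermore, $\iota(P)$ is a $(C\eps,\kappa')$-sample of $\iota(\Sigma)$ with fixed $C$ and $\kappa'$. Hence Proposition \ref{prop:local} applies to $\iota(\Sigma)$ and gives the required bound.
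\end{proof}

\section{Examples}\label{sec:examples}

The next two propositions prove Theorem \ref{thm:main}(iii).

\begin{proposition}
The ellipsoid $\Sigma=\{\sum_iz_i^2/a_i^2=1\}$ with $0<a_d<\min_{i<d}a_i$ is simple and has a ridge ball.
\end{proposition}

\begin{proof}
An empty half-space that touches $\Sigma$ has one ordinary contact. Let $E(z)=\sum_iz_i^2/a_i^2$. An empty ball with a contact at $o$ has the form $\Pi(z)=|z-o|^2+\zeta\langle\nabla E(o),z-o\rangle$ with $\zeta\in\R$. Expanding $E$ around $o$, we obtain
\[
\Pi(z)=\sum_i(1-\zeta/a_i^2)(z_i-o_i)^2\quad\text{for }z\in\Sigma.
\]
Every nontangent line through $o$ meets $\Sigma$ again, so $\Pi$ is empty exactly if $\zeta\leq a_d^2$. For $\zeta<a_d^2$ there is one ordinary contact.

For $\zeta=a_d^2$ we have $\Pi(z)\sim|z'-o'|^2$ on $\Sigma$, where $z'=(z_1,\dots,z_{d-1})$. If $o_d\neq0$, there are two ordinary contacts. If $o_d=0$, then $o$ is the only contact, and the kernel of the Hessian is the last coordinate axis. In this case $z_d^2\lesssim|z'-o'|$ on $\Sigma$, and hence $\Pi(z)\gtrsim|z-o|^4$. So $\Pi$ is a ridge ball.
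\end{proof}

\begin{proposition}\label{prop:open}
If $\Sigma$ has a ridge ball, then so does every hypersurface sufficiently close to $\Sigma$ in the $C^\infty$ topology.
\end{proposition}

The proof is given in Appendix \ref{app}. For convex hypersurfaces of positive curvature, (H1) follows from (H2).

\begin{proposition}\label{prop:convex}
Let $\Sigma$ be simple, and suppose that it bounds a convex body and has positive principal curvatures. Then $\Sigma$ has a ridge ball. Hence the largest Delaunay complex of an $\eps$-net of $\Sigma$ has size $\sim R_d(n)$.
\end{proposition}

\begin{proof}
Let $1/r$ be the largest principal curvature of $\Sigma$, attained at a point $o$ with outer unit normal $\nu$. By Blaschke's rolling theorem \cite[Section 3.2]{Sch14}, the body bounded by $\Sigma$ is the Minkowski sum of $B(0,r)$ and a compact convex set $K'$. The ball of radius $r$ around $c=o-r\nu\in K'$ is therefore empty. Its contact at $o$ is degenerate, hence quartic.

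The contacts of this ball are the points $c+ru$, where $u$ is a unit vector in the normal cone of $K'$ at $c$. There are finitely many contacts, so this cone is a ray or a line. If it were a line, $K'$ would have dimension $d-1$, and $\Sigma$ would contain a flat piece. Thus $o$ is the only contact.
\end{proof}

For a generic surface in $\R^3$, the maximal empty balls have the contact types $A_1^2$, $A_1^3$, $A_1^4$, $A_3$, or $A_1A_3$, see \cite{GK04}. If the surface is convex with positive curvature, all other empty generalized balls have at most one contact, which is ordinary. Such a surface is therefore simple, and Proposition \ref{prop:convex} shows that its worst-case Delaunay size is of exact order $n\log n$.

\appendix

\section{Construction and stability of the ridge}\label{app}

Both remaining proofs use the standard reduction of a critical point of corank one to a function of one variable.

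\begin{proof}[Proof of Proposition \ref{prop:chart}]
Choose a chart $\psi(\xi,\eta)$, $(\xi,\eta)\in\R\times\R^k$, such that $\psi(0)=o$ and $\partial_\xi\psi(0)$ is a unit vector in the kernel of the Hessian of $\Pi_0|_\Sigma$. Then $H=\partial_\eta^2(\Pi_0\circ\psi)(0)$ is positive definite. For $\Pi\in\cP$ near $\Pi_0$ and $\xi$ near $0$, the implicit function theorem gives a smooth solution $\eta=h_\Pi(\xi)$ of $\partial_\eta(\Pi\circ\psi)=0$. Put $f_\Pi(\xi)=\Pi(\psi(\xi,h_\Pi(\xi)))$.

For $\Pi=\Pi_0$ we have $h(0)=h'(0)=0$ and $f(0)=f'(0)=f''(0)=0$. Since $f(\xi)\gtrsim\xi^4$, also $f'''(0)=0$ and $f^{(4)}(0)>0$. The curve $\gamma(\xi)=\psi(\xi,h_{\Pi_0}(\xi))$ satisfies
\[
0=f''(0)=2+D\Pi_0(o)\gamma''(0).
\]
As $D\Pi_0(o)$ vanishes on the tangent space $T_o\Sigma$, it follows that $\gamma''(0)\notin T_o\Sigma$.

We claim that
\[
\Theta(\Pi,\xi)=(f_\Pi,\ f_\Pi',\ f_\Pi'',\ f_\Pi''',\ h_\Pi)(\xi)\in\R^{4+k}
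\]
is a local diffeomorphism at $(\Pi_0,0)$. The dimensions agree. Let $(G,\dot\xi)\in\cA\times\R$ lie in the kernel of its differential. The variation of $f_\Pi$ in the direction $G$ is $G\circ\gamma$, and that of $h_\Pi(0)$ is $-H^{-1}\partial_\eta(G\circ\psi)(0)$. The number $\dot\xi$ contributes only to the fourth component. The other components therefore show that $G(o)=0$, that $DG$ vanishes on $T_o\Sigma$, and that $DG\,\gamma''(0)=0$. Hence $G=0$. The fourth component now gives $f^{(4)}(0)\dot\xi=0$, which proves the claim.

Define
\[
(\Pi_s,\xi_s)=\Theta^{-1}(0,0,0,0,s),\qquad\varphi(x,s)=\psi\big(\xi_s+x,\ h_{\Pi_s}(\xi_s+x)\big).
\]
We have $\partial_x\varphi(0)=\partial_\xi\psi(0)$ and $\varphi(0,s)=\psi(\xi_s,s)$, so $\varphi$ is a chart. At the point $\varphi(x,s)$, the value of $\Pi_s$ is $f_{\Pi_s}(\xi_s+x)$, which is a smooth multiple of $x^4$. The differential of $\Pi_s|_\Sigma$ there is $f_{\Pi_s}'(\xi_s+x)\,d\xi$, which is a smooth multiple of $x^3$. Taylor's formula in $v$ with integral remainder yields \eqref{eq:normal}.

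The matrix $2A(0)$ represents the Hessian of $\Pi_0|_\Sigma$ on a complement of its kernel, so it is positive definite. The same linear change of variables in $s$ and $y$ achieves $A(0)=I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
A small smooth perturbation of the embedding changes $\psi$ slightly in $C^\infty$, and hence changes $\Theta$ slightly in $C^1$. The nondegenerate zero $(\Pi_0,0)$ of $\Theta$ persists as a nearby zero $(\Pi,\xi_0)$. On a fixed neighborhood of the origin, $f_\Pi^{(4)}$ and $\partial_\eta^2(\Pi\circ\psi)$ remain uniformly positive. There we obtain
\[
\Pi(\psi(\xi,\eta))\geq f_\Pi(\xi)+c|\eta-h_\Pi(\xi)|^2\geq c'\big((\xi-\xi_0)^4+|\eta-h_\Pi(\xi)|^2\big).
\]
Thus $\Pi$ has exactly one zero in this neighborhood and grows at least like the fourth power of the distance from it. Since $f_\Pi''(\xi_0)=0$, the Hessian at this zero has a one-dimensional kernel. On the rest of the perturbed hypersurface, $\Pi$ is positive by continuity. Hence $\Pi$ is a ridge ball.
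\end{proof}

\end{document}
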